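\documentclass[11pt, oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Loc}{\mathbb{L}oc}
\newcommand{\Locst}{\mathbb{L}oc^{st}}
\newcommand{\Rat}{\mathbb{R}at}
\newcommand{\Lc}{\mathbb{L}^{c}}
\newcommand{\Lgr}{\mathbb{L}^{gr}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\lex}{\times_{\mathrm{lex}}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
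\title[Presheaf-type theories of local MV-algebras]{On the presheaf-type theories\\ of local MV-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caramello and Russo proved that the theory of local MV-algebras in a proper variety is of presheaf type, and related it to lattice-ordered abelian groups. We remove the restriction to a variety. Once predicates for the standard part are added, the theory of all local MV-algebras is Morita-equivalent to a many-sorted algebraic theory of graded groups. In the original signature, we give necessary and sufficient conditions for an arbitrary quotient of the theory of local MV-algebras to be of presheaf type. We prove that every such quotient is Morita-equivalent to a theory of lattice-ordered abelian groups with distinguished cosets. For the local members of a quasivariety the conditions amount to a bound on the ranks; in general they do not. We also correct the Morita-equivalence stated by Caramello and Russo.
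\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies, by means of classifying toposes, the link between local MV-algebras and lattice-ordered abelian groups ($\ell$-groups).

MV-algebras are the algebraic models of \L ukasiewicz logic \cite{CDM}. An MV-algebra is \emph{local} if it has exactly one maximal ideal. Our starting point is given by three results:
\begin{itemize}
\item \textbf{Mundici's equivalence} \cite{Mundici}, which identifies MV-algebras with $\ell$-groups having a strong unit;
\item \textbf{Di Nola--Lettieri's equivalence} \cite{DL}, which identifies perfect MV-algebras with $\ell$-groups by way of the radical;
\item \textbf{Caramello--Russo's theorem} \cite{CR}, according to which the theory $\Loc$ of local MV-algebras is not of presheaf type, whereas its quotient $\Loc_V$ is, for every proper variety $V$.
\end{itemize}
The first two were lifted to Morita-equivalences in \cite{CR1} and \cite{CR2}. In \cite{CR} it is also stated that $\Loc_V$ is Morita-equivalent to a theory of $\ell$-groups with a constant. As far as we know, \cite{CR} is the most general work of this kind. It leaves open what can be said about the whole class of local MV-algebras, and which other quotients of $\Loc$ are of presheaf type. We address both questions.

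Every element of a local MV-algebra has a \emph{standard part} in $[0,1]$. Adding a predicate for each of its values does not change the category of set-based models, but it produces a theory of presheaf type. This theory is Morita-equivalent to an algebraic theory of groups graded by $\R/\Z$ and lattice-ordered in degree zero (Theorem \ref{thm:graded}). In particular, the category of all local MV-algebras is a many-sorted variety. If all standard parts are rational, the extra sorts can be replaced by cosets in a single $\ell$-group (Theorem \ref{thm:cosets}). Cosets cannot be replaced by a constant: the equivalence stated in \cite{CR} fails as soon as $V$ contains Chang's algebra, and we give its correct form in section \ref{sct:komori}.

The main result is Theorem \ref{thm:main}. It characterizes the quotients of $\Loc$ of presheaf type, with no further hypothesis, and shows that each of them is Morita-equivalent to an expansion of the theory of $\ell$-groups. There are three conditions. The first, \emph{stability}, makes sense for any theory of presheaf type, and it is automatic for sets of finitely presentable models. The other two are arithmetic: the standard parts must be rational, and certain \emph{deformations} of the radical must occur only in algebras of bounded rank. Together these two say exactly that the standard part is definable (Theorem \ref{thm:definable}).

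For the classes closest to varieties the answer is simple. The theory of a Horn class of local algebras is of presheaf type if and only if the class lies in a proper variety or consists of subalgebras of $\Q\cap[0,1]$ (Theorem \ref{thm:horn}). This covers all quasivarieties, and the five kinds of theories of local algebras whose presheaf type is settled one by one in \cite{CR}. One might expect the same dichotomy for every quotient of $\Loc$, but it fails for continuum many (Theorem \ref{thm:exotic}).

Some of the ingredients have earlier sources. Algebras of finite rank were represented as lexicographic products by Di Nola, Esposito and Gerla \cite{DEG}; see \cite{DFL} for related representations. The quotient of an ordered group by its unit is Rieger's construction, applied to MV-algebras by Gluschankof \cite{Gl} and Leloup \cite{Leloup}. Abbadini and Spada \cite{AS} showed that locally finite MV-algebras form a many-sorted variety. Our predicates extend the radical classes of \cite{CR}, and the idea of playing Caramello's definability theorem against an irrational element or against Chang's algebra comes from sections 8 and 9 of that paper. Unlike \cite{CR}, we use classical logic and the axiom of choice throughout.

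The paper is organized as follows. Sections \ref{sct:topos} and \ref{sct:mv} contain the background and some preparatory lemmas. Section \ref{sct:st} treats the whole class of local MV-algebras, and section \ref{sct:cosets} the rational ones. In section \ref{sct:def} we determine when the standard part is definable, and in section \ref{sct:main} we deduce the main theorem. Section \ref{sct:appl} contains the applications and the counterexamples.

\section{Preliminaries on topos theory}\label{sct:topos}

Our general reference is \cite{SE}. A \emph{quotient} of a geometric theory $\T$ is obtained by adding axioms in the same signature; we identify theories which prove the same sequents. Two theories are \emph{Morita-equivalent} if their classifying toposes are equivalent. A theory is \emph{of presheaf type} if its classifying topos $\Set[\T]$ is a presheaf topos. For a class $\KK$ of set-based structures, $\Th(\KK)$ denotes the theory of all geometric sequents valid in $\KK$. We regard classes of structures as full subcategories.

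\begin{theorem}\label{thm:known}
\begin{enumerate}[(i)]
\item \cite[Theorem 3.6]{Lattices} The quotients of $\T$ correspond bijectively to the subtoposes of $\Set[\T]$.
\item \cite[Section 3]{Universal} Let $\T$ be of presheaf type and let $\CC$ be a skeleton of its category of finitely presentable models. Then $\Set[\T]\simeq[\CC,\Set]$, with the tautological model as universal model. Moreover $\T=\Th(\CC)$, and every set-based model is a filtered colimit of objects of $\CC$.
\item \cite[Corollary 3.2]{Universal} In the situation of \textup{(ii)}, any family of subsets of the models in $\CC$ which is preserved by homomorphisms is defined by a geometric formula.
\item \cite[D3.1.2]{SE}, \cite[Theorem 6.28]{Flat} A cartesian theory is of presheaf type, and remains so after adding sequents of the form $(\phi\vdash_{\vec x}\bot)$.
\item \cite[Theorem 6.2.4]{MR} A theory with countably many symbols and axioms, using only countable disjunctions, is the theory of its set-based models.
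\end{enumerate}
\end{theorem}

By (ii), any equivalence between the categories of set-based models of two theories of presheaf type is induced by a Morita-equivalence. Under (i), $\Th(\KK)$ corresponds to the least subtopos containing the points in $\KK$. Hence a Morita-equivalence which carries $\KK$ to $\KK'$ restricts to one between $\Th(\KK)$ and $\Th(\KK')$.

\begin{definition}\label{def:stable}
Let $\T$ and $\CC$ be as in (ii). A set $\DD$ of set-based $\T$-models is \emph{stable} if every $A\in\DD$ satisfies the following conditions.
\begin{enumerate}[(S1)]
\item There is $i:X\to A$, with $X\in\CC$, such that homomorphisms from $A$ to members of $\DD$ are determined by their composites with $i$.
\item Every $i:X\to A$ with $X\in\CC$ factors through some $j:X\to X'$ in $\CC$ with this property: for every $h:X'\to B$ with $B\in\DD$, there is $f:A\to B$ such that $hj=fi$.
\end{enumerate}
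\end{definition}

Every subset of $\CC$ is stable, as one sees by taking $X=A$ in (S1) and $X'=A$ in (S2). In that case the first part of the next proposition is \cite[Theorem 6.29]{Flat}.

\begin{proposition}\label{pro:stable}
Let $\T$ be of presheaf type. If $\DD$ is stable, then $\Th(\DD)$ is classified by $[\DD,\Set]$. Conversely, if a quotient of $\T$ is of presheaf type, then a skeleton of its finitely presentable models is stable.
\end{proposition}

\begin{proof}
The tautological model in $[\DD,\Set]$ gives a geometric morphism $p:[\DD,\Set]\to[\CC,\Set]$ whose image classifies $\Th(\DD)$. Its inverse image sends $\Hom(X,-)$ to the restriction $U_X$ of this functor to $\DD$. For $i:X\to A$ with $A\in\DD$, let $I_i$ be the image of $\Hom(A,-)\to U_X$. For $j:X\to X'$ in $\CC$, let $I_j$ be the image of $U_{X'}\to U_X$. Every subobject of $U_X$ is a union of subobjects $I_i$. The subobjects which come from $\Hom(X,-)$ under $p^*$ are the unions of subobjects $I_j$. Condition (S2) says that each $I_i$ equals some $I_j$.

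Suppose that $\DD$ is stable. By (S2), every subobject of $p^*Y$ comes from a subobject of $Y$ when $Y$ is representable. Covering by representables, we get the same for every $Y$. The surjection from $[\DD,\Set]$ onto the image of $p$ is therefore hyperconnected \cite[A4.6.6]{SE}. By (S1), every representable functor on $\DD$ embeds in some $U_X$, so this surjection is also localic. Hence it is an equivalence.

Conversely, let $\DD$ be a skeleton of the finitely presentable models of a quotient of presheaf type. Then $p$ is an inclusion, so the objects $U_X$ generate $[\DD,\Set]$ and all their subobjects come from $[\CC,\Set]$. The first fact makes $\Hom(A,-)$ a retract of some $U_X$, which gives (S1). The second makes $I_i$ a union of subobjects $I_j$. One of them contains the element $i$, and thus equals $I_i$. This gives (S2).
\end{proof}

\section{Preliminaries on MV-algebras}\label{sct:mv}

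By Mundici's equivalence, an MV-algebra $A$ is the unit interval $\Gamma(G_A,u)$ of an $\ell$-group with strong unit, and $A$ generates $G_A$ as a group. We identify homomorphisms $A\to B$ with unital $\ell$-homomorphisms $G_A\to G_B$. The symbol $+$ and integer multiples always refer to the group.

The theory $\Loc$ of \cite{CR} says that $0\neq1$ and that, for every $x$, either $x$ or $\neg x$ has finite order. Its set-based models are the local MV-algebras \cite{DEG}. If $A$ is local, H\"older's theorem gives a unique unital $\ell$-homomorphism
\[
\st:G_A\to\R,
\]
the \emph{standard part}. By uniqueness, it is preserved by all homomorphisms between local algebras. We write $H_A$ for its kernel and $R_A$ for its image. The radical of $A$ is the positive cone of $H_A$, so $A$ is simple if and only if $H_A=0$. We say that $A$ has \emph{rank} $d$ if $R_A=\frac1d\Z$. Otherwise $R_A$ is dense, and the rank is $\infty$. We call $A$ \emph{rational} if $R_A\subseteq\Q$. A class has \emph{bounded rank} if some integer bounds the ranks of its members.

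The group $G_A$ is a subdirect product of its totally ordered quotients $G_A/P$, where $P$ ranges over the prime ideals. Each $P$ is contained in $H_A$. Therefore
\begin{equation}\label{eq:lex}
\st(x)>0\quad\Longrightarrow\quad x>0\ \text{ in $G_A$ and in every $G_A/P$.}
\end{equation}
It follows that a group homomorphism $G_A\to G_B$ is a homomorphism $A\to B$ as soon as it preserves $u$ and $\st$ and restricts to an $\ell$-homomorphism $H_A\to H_B$.

Conversely, take an abelian group $G$, a homomorphism $s:G\to\R$, an element $u$ with $s(u)=1$, and an $\ell$-group structure on $\ker s$. The positive cone $\{s>0\}\cup(\ker s)^+$ makes $G$ an $\ell$-group, and $\Gamma(G,u)$ is local with standard part $s$. We call this the \emph{lexicographic order} on $G$.

Put $S_n=\Gamma(\Z,n)$ and $S_n^\omega=\Gamma(\Z\lex\Z,(n,0))$; \emph{Chang's algebra} is $S_1^\omega$. Let $\delta(I)$ denote the set of divisors of elements of $I$.

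\begin{theorem}[\cite{Komori}, {\cite[Theorem 7.2]{DEG}}]\label{thm:komori}
The proper varieties of MV-algebras are the varieties $V(I,J)$ generated by $\{S_i\}_{i\in I}\cup\{S_j^\omega\}_{j\in J}$, for finite sets $I$ and $J$ of positive integers. The local members of $V(I,J)$ are the local algebras with rank in $\delta(J)$ and the simple algebras with rank in $\delta(I)$.
\end{theorem}

Thus a class of local algebras lies in a proper variety if and only if it has bounded rank.

A \emph{term} will be a term in the language of $\ell$-groups. A finite system of equations and inequalities is equivalent to a single equation $t=0$. We shall use two classical facts. A universal sentence true in the ordered group $\R$ holds in every totally ordered abelian group. Also, if $Z\subseteq\R^N$ is a finite union of closed rational polyhedral cones, then the $\ell$-group of functions on $Z$ given by terms is finitely presented \cite{Baker, Beynon}.

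Write a term $t(z_1,\dots,z_N)$ as a join of meets of integer linear forms. Let $\Lambda$ consist of these forms, their differences and the coordinates $z_j$. In a totally ordered group, whether $t(z)=0$ depends only on the signs of the $\lambda(z)$, for $\lambda\in\Lambda$. A \emph{cell} of $t$ is a non-empty subset of $\R^N$ obtained by prescribing all these signs. There are finitely many cells. Each is a convex cone, open in its linear span, and this span is a rational subspace. For $y$ in a group and $w\in\Z^N$ we write $yw$ for the tuple $(w_1y,\dots,w_Ny)$. We use the maximum norm on $\R^N$.

\begin{lemma}\label{lem:slide}
Let $B$ be local, let $v\in G_B^N$ satisfy $t(v)=0$, and let $\sigma$ be the cell of $t$ containing $\st(v)$. Let $v'=v+\sum_k y_kw^k$, where $y_k\in G_B$ and the $w^k$ are integer vectors in the span of $\sigma$. If $\st(v')\in\sigma$, then $t(v')=0$.
\end{lemma}

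\begin{proof}
If $\lambda\in\Lambda$ vanishes on $\sigma$, then $\lambda(v')=\lambda(v)$. Otherwise $\lambda(v')$ and $\lambda(v)$ have non-zero standard parts of the same sign. By \eqref{eq:lex}, the tuples $v$ and $v'$ have the same signs in every $G_B/P$.
\end{proof}

\begin{lemma}\label{lem:tangent}
For every term $t$ in $N$ variables and every $m\in\Z^N$ there are a term $t'$ and a number $\varepsilon>0$ such that
\[
t(em+h)=t(m)e+t'(h)
\]
whenever $B$ is local, $e\in G_B$, $h\in G_B^N$ and $\|\st(h)\|<\varepsilon\st(e)$.
\end{lemma}

\begin{proof}
We use induction on $t$. Variables and group operations are immediate, and meets reduce to joins. Let $t=t_1\vee t_2$. If $t_1(m)=t_2(m)$, take $t'=t_1'\vee t_2'$. If, say, $t_1(m)>t_2(m)$, decrease $\varepsilon$ so that $|t_1'|,|t_2'|<\frac12$ on the $\varepsilon$-ball of $\R^N$. By homogeneity, $t_1(em+h)-t_2(em+h)$ then has positive standard part. By \eqref{eq:lex} we can take $t'=t_1'$.
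\end{proof}

\section{The theory of local MV-algebras with standard part}\label{sct:st}

\begin{definition}
The theory $\Locst$ extends the theory of MV-algebras by unary predicates $P_r$, for $r\in[0,1]$, and the following axioms:
\begin{enumerate}[(1)]
\item $(\top\vdash_x\bigvee_rP_r(x))$, and $(P_r(x)\wedge P_s(x)\vdash_x\bot)$ for $r\neq s$;
\item $(\top\vdash P_0(0))$ and $(P_r(x)\vdash_xP_{1-r}(\neg x))$;
\item $(P_r(x)\wedge P_s(y)\vdash_{x,y}P_{r\oplus s}(x\oplus y))$;
\item $(P_0(x)\vdash_xx\odot x=0)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:models}
The set-based models of $\Locst$ are the local MV-algebras, with $P_r$ interpreted as $\st^{-1}(r)$. Their homomorphisms are the MV-algebra homomorphisms.
\end{lemma}

\begin{proof}
Axioms (1)--(3) describe a homomorphism $s:A\to[0,1]$. Its kernel is a maximal ideal. Axiom (4) says that $y\leq\neg y$ on this ideal. Applying this to $y=x\oplus\dots\oplus x$, we see that each non-zero $x\in\ker s$ is infinitesimal, and so lies in every maximal ideal \cite[Section 3.6]{CDM}. Hence $A$ is local and $s=\st$. The converse follows from \eqref{eq:lex}.
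\end{proof}

Call a sequent \emph{basic} if its premise is a finite conjunction of atomic formulae and its conclusion is atomic or $\bot$.

\begin{proposition}\label{pro:basic}
The theory $\Locst$, and every quotient of it by basic sequents, is of presheaf type.
\end{proposition}

\begin{proof}
In a Grothendieck topos, an object $M$ satisfying (1) is the coproduct of the subobjects $M_r$ defined by the $P_r$. Products distribute over coproducts. So a model of $\Locst$ is the same thing as a family $(M_r)$ with operations $M_r\times M_s\to M_{r\oplus s}$ and $M_r\to M_{1-r}$ and a constant in $M_0$, satisfying the MV-equations in all sorts and $x\odot x=0$ in $M_0$. This description is natural in the topos, so $\Locst$ is Morita-equivalent to a many-sorted algebraic theory.

Once sorts are assigned to the variables, an atomic formula becomes an equation, $\top$ or $\bot$. A basic sequent thus becomes a family of Horn sequents and of sequents with conclusion $\bot$. Now apply Theorem \ref{thm:known}(iv).
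\end{proof}

In particular $\Locst$ is the theory of its set-based models, so it proves the axioms of $\Loc$.

\begin{definition}
The algebraic theory $\Lgr$ has a sort $E_\theta$ for each $\theta\in\R/\Z$. Its operations are $+:E_\theta\times E_\eta\to E_{\theta+\eta}$, $-:E_\theta\to E_{-\theta}$, a constant $0$ in $E_0$, and $\vee,\wedge$ on $E_0$. Its axioms are the equations of abelian groups in all sorts and the equations of $\ell$-groups in $E_0$.
\end{definition}

Sorts may be empty. Taking the disjoint union of the sorts, we see that a set-based model is an abelian group $E$ with a homomorphism $\chi:E\to\R/\Z$ and an $\ell$-group structure on $\ker\chi$.

\begin{theorem}\label{thm:graded}
The theories $\Locst$ and $\Lgr$ are Morita-equivalent. In particular, the category of all local MV-algebras is equivalent to a many-sorted variety.
\end{theorem}

\begin{proof}
Both theories are of presheaf type, so it suffices to compare their set-based models. Send $A$ to $E=G_A/\Z u$, with $\chi$ induced by $\st$. The kernel of $\chi$ is canonically isomorphic to $H_A$. In the other direction, send $(E,\chi)$ to $\Gamma(G,u)$, where
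\[
G=\{(e,r)\in E\times\R\mid\chi(e)=r+\Z\},\qquad u=(0,1),
\]
and $G$ has the lexicographic order given by the second projection. Both constructions are functorial. The maps $x\mapsto(x+\Z u,\st(x))$ and $(e,r)+\Z u\mapsto e$ are natural isomorphisms between the identity functors and the two composites.
\end{proof}

\section{The theory of $\ell$-groups with cosets}\label{sct:cosets}

Let $\Rat$ be the quotient of $\Locst$ by the sequents $(P_r(x)\vdash_x\bot)$ for irrational $r$. It is of presheaf type by Proposition \ref{pro:basic}, and its set-based models are the rational local MV-algebras. For a local algebra $A$ and $k\geq1$, put
\[
C_k(A)=H_A\cap(u+kG_A).
\]
This is a coset of $kH_A$ if $\frac1k\in R_A$, and it is empty otherwise.

\begin{definition}
The theory $\Lc$ extends the theory of $\ell$-groups by unary predicates $C_k$, for $k\geq1$, and the following axioms:
\begin{enumerate}[(1)]
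\item $(\top\vdash_xC_1(x))$;
\item $(C_k(x)\vdash_{x,y}C_k(x+ky))$;
\item $(C_k(x)\wedge C_k(y)\vdash_{x,y}(\exists z)(x-y=kz))$;
\item $(C_k(x)\vdash_xC_l(x))$, for $l$ dividing $k$;
\item $(C_k(x)\wedge C_l(y)\vdash_{x,y}C_m(ax+by))$, where $m=\mathrm{lcm}(k,l)$ and $a\in\frac mk\Z$, $b\in\frac ml\Z$ are fixed integers with $a+b=1$.
\end{enumerate}
\end{definition}

Since $\ell$-groups are torsion-free, the element $z$ in (3) is unique. So $\Lc$ is cartesian. The assignment $\rho(A)=(H_A,(C_k(A))_k)$ is a functor from local MV-algebras to models of $\Lc$.

\begin{theorem}\label{thm:cosets}
If $A$ is rational and $B$ is local, then $\rho$ gives a bijection $\Hom(A,B)\to\Hom(\rho A,\rho B)$. The theories $\Rat$ and $\Lc$ are Morita-equivalent, by an equivalence which acts as $\rho$ on set-based models.
\end{theorem}

\begin{proof}
As $A$ is rational, $G_A\otimes\Q=\Q u\oplus(H_A\otimes\Q)$. Moreover $G_A$ is generated by $H_A$ and the elements $(u-x)/k$ with $x\in C_k(A)$. A homomorphism $f:\rho A\to\rho B$ extends uniquely to a linear map $G_A\otimes\Q\to G_B\otimes\Q$ fixing $u$. This map sends $(u-x)/k$ to $(u-f(x))/k\in G_B$, and it preserves $\st$. It therefore restricts to a homomorphism $A\to B$, which is the only one inducing $f$.

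Now let $(H,(C_k))$ be a model of $\Lc$. The set $N$ of those $k$ with $C_k\neq\emptyset$ contains $1$, and it is closed under divisors and least common multiples. For $k\in N$ and $x\in C_k$, put
\[
G_k=\Z\,(1/k,-x/k)+(0\times H)\subseteq\Q\times(H\otimes\Q).
\]
By (3) this group does not depend on $x$. It contains $u=(1,0)$, and by (4) it contains $G_l$ when $l$ divides $k$. The first projection on the directed union $G=\bigcup_kG_k$ has kernel $H$. With the lexicographic order, $A=\Gamma(G,u)$ is a rational local algebra with $H_A=H$. If $k\in N$, then $C_k(A)$ and $C_k$ are cosets of $kH$ which both contain $x$. If $k\notin N$, both are empty. Hence $\rho A=(H,(C_k))$.

So $\rho$ is an equivalence between the categories of set-based models of two theories of presheaf type.
\end{proof}

\begin{remark}
Rationality cannot be weakened. If $A$ is not rational, there is a non-zero additive map $\tau:R_A\to\Q$ with $\tau(1)=0$. Give $G_A\times\Q$ the unit $(u,0)$ and the lexicographic order whose kernel is the product $\ell$-group $H_A\times\Q$. Then $x\mapsto(x,0)$ and $x\mapsto(x,\tau(\st x))$ are distinct homomorphisms which agree on $H_A$.
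\end{remark}

\subsection{Local MV-algebras in a proper variety}\label{sct:komori}

Let $V=V(I,J)$, and let $\Loc_V$ be $\Loc$ together with the equations of $V$. It is of presheaf type by \cite[Section 6]{CR}; Corollary \ref{cor:quasi} below gives another proof.

\begin{corollary}\label{cor:variety}
The theory $\Loc_V$ is Morita-equivalent to the quotient of $\Lc$ by the sequents
\[
(C_k(x)\vdash_x\bot)\ \text{ for }k\notin\delta(I)\cup\delta(J),\qquad
(C_k(x)\vdash_{x,y}y=0)\ \text{ for }k\notin\delta(J).
\]
\end{corollary}

\begin{proof}
This quotient is of presheaf type by Theorem \ref{thm:known}(iv). By Theorems \ref{thm:komori} and \ref{thm:cosets}, $\rho$ is an equivalence between the two categories of set-based models.
\end{proof}

For $I=\emptyset$ and $J=\{1\}$ the predicates carry no information, and we obtain the equivalence of \cite{DL} and \cite{CR2}.

Theorem 7.7 and Corollary 7.8 of \cite{CR} assert an equivalence with a different theory $\mathbb{G}_{(I,J)}$. Its set-based models are the triples $(H,g,k)$, where $H$ is an $\ell$-group, $g\in H$, $k\in\delta(I)\cup\delta(J)$, and $H=0$ if $k\notin\delta(J)$. For $k$ dividing $k'$, a morphism $(H,g,k)\to(H',g',k')$ is an $\ell$-homomorphism sending $g$ to $g'$; there are no other morphisms.

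\begin{proposition}\label{pro:false}
If $J\neq\emptyset$, the categories of set-based models of $\Loc_V$ and $\mathbb{G}_{(I,J)}$ are not equivalent.
\end{proposition}

\begin{proof}
In the first category the initial object is $S_1$, and every morphism out of it is injective, hence monic. Let $F(x)$ and $F(x,y)$ be free $\ell$-groups. In the second category the initial object is $(F(x),x,1)$. Its morphism to $(0,0,1)$ is not monic, since $y\mapsto0$ and $y\mapsto x$ give distinct morphisms $(F(x,y),x,1)\to(F(x),x,1)$.
\end{proof}

The reason is that $\Gamma(\Z\lex H,(k,g))$ determines $g$ only modulo $kH$. The functor used in \cite{CR} is therefore not full.

\subsection{The finitely presentable rational algebras}

\begin{definition}
A \emph{germ} is an MV-algebra $X=\Gamma(\Z\lex F,(d,g))$, where $d\geq1$, $F$ is a finitely presented $\ell$-group and $g\in F$.
\end{definition}

Here $H_X=F$. The coset $C_k(X)$ is $g+kF$ if $k$ divides $d$, and is empty otherwise. By Theorem \ref{thm:cosets}, for every local $B$,
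\begin{equation}\label{eq:hom}
\Hom(X,B)\cong\{\ell\text{-homomorphisms }f:F\to H_B\mid f(g)\in u+dG_B\}.
\end{equation}

\begin{proposition}\label{pro:germs}
The finitely presentable models of $\Rat$ are, up to isomorphism, the germs.
\end{proposition}

\begin{proof}
By \eqref{eq:hom}, $\Hom(X,-)$ preserves filtered colimits. Conversely, a rational algebra $A$ is the directed union of its subalgebras $A\cap\st^{-1}(\frac1d\Z)$. So if $A$ is finitely presentable, it has a finite rank $d$. Choosing $g\in C_d(A)$, we get $A\cong\Gamma(\Z\lex H_A,(d,g))$, as in \cite[Theorem 5.5]{DEG}. The pair $(H_A,g)$ is a filtered colimit of finitely presented $\ell$-groups with a chosen element. Hence $A$ is a filtered colimit of germs, and so a retract of one. Then $H_A$ is a retract of a finitely presented $\ell$-group, and is finitely presented.
\end{proof}

\section{When is the standard part definable?}\label{sct:def}

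Let $\KK$ be a class of local MV-algebras. We say that the standard part is \emph{definable on $\KK$} if, for each $r\in[0,1]$, some geometric formula $\pi_r(x)$ in the signature of MV-algebras defines $\st^{-1}(r)$ in all members of $\KK$. From now on $\Th(\KK)$ refers to the signature of MV-algebras, and $\Th^{st}(\KK)$ to that of $\Locst$.

The obstruction to definability comes from letting the maps in \eqref{eq:hom} take values outside $H_B$.

\begin{definition}
A \emph{deformation} of a germ $X=\Gamma(\Z\lex F,(d,g))$ in a local algebra $B$ is an $\ell$-homomorphism $f:F\to G_B$ with $f(g)\in u+dG_B$.

A class $\KK$ of rational local algebras has \emph{bounded deformations} if, for all $A\in\KK$ and $a\in H_A$, there are a germ $X$, a homomorphism $i:X\to A$, an element $x\in H_X$ with $i(x)=a$, and an integer $n$, such that $f(x)\in H_B$ for every deformation $f$ of $X$ in any $B\in\KK$ of rank greater than $n$.
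\end{definition}

Every rational algebra is a filtered colimit of germs, so a class of bounded rank has bounded deformations. So does a class of simple rational algebras: take $X=S_1$.

We first translate definability into the language of $\ell$-groups. Let $A\in\KK$ and $a\in G_A$. A term $t(z_1,\dots,z_N)$ \emph{isolates} $a$ if the following hold:
\begin{itemize}
\item $t(v)=0$ for some $v\in G_A^N$ with $v_1=a$ and $v_N=u$;
\item $\st(v_1')=\st(a)$ whenever $B\in\KK$, $v'\in G_B^N$, $t(v')=0$ and $v_N'=u$.
\end{itemize}

\begin{lemma}\label{lem:isolate}
The standard part is definable on $\KK$ if and only if, for every $A\in\KK$, each element of $G_A$ is isolated by some term.
\end{lemma}

\begin{proof}
Suppose that the formulae $\pi_r$ exist. Each is equivalent to a disjunction of existentially quantified finite systems of equations. Write $a$ as an integer combination of elements $a_j\in A$, and choose for each $j$ a disjunct of $\pi_{\st(a_j)}$ satisfied by $a_j$. Rewrite these systems by means of terms and $u$, and require their variables to lie in $[0,u]$. Add the equation expressing $z_1$ as the given combination. The resulting system is equivalent to one equation $t=0$, and $t$ isolates $a$.

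For the converse, note that for every term $s(\vec x,u)$ the function $|s(\vec x,u)|\wedge u$ on unit intervals is given by an MV-term. Indeed, its value at the generators of a free MV-algebra belongs to that algebra. Since $u$ is a strong unit, $s(\vec x,u)=0$ is thus equivalent to an MV-equation. Now let $t$ isolate $a\in A$, with solution $v$. Write $v_2,\dots,v_{N-1}$ as integer combinations of elements of $A$, and substitute the corresponding linear forms into $t$. This gives a formula $(\exists\vec y)(\tau(x,\vec y)=0)$, with $\tau$ an MV-term, which holds of $a$ and implies $\st(x)=\st(a)$ throughout $\KK$. Let $\pi_r$ be the disjunction of all such formulae with $\st(a)=r$.
\end{proof}

\begin{theorem}\label{thm:definable}
The standard part is definable on a class $\KK$ of local MV-algebras if and only if $\KK$ consists of rational algebras and has bounded deformations.
\end{theorem}

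\begin{proof}
\emph{Sufficiency.} Let $A\in\KK$ and $a\in G_A$, with $\st(a)=j/k$. Choose $X$, $i$, $x$ and $n$ for the element $ka-ju\in H_A$. Let $d$ be the rank of $X$, and present $H_X$ by generators $\vec y$ and a relation $s(\vec y)=0$. Regard $x$, and an element $g\in C_d(X)$, as terms in $\vec y$. Consider the following system in the unknowns $z_1,\vec y,e$:
\[
s(\vec y)=0,\qquad u=g(\vec y)+de,\qquad kz_1-ju=x(\vec y),\qquad(n+1)|x(\vec y)|\leq u.
\]
It has a solution in $G_A$ with $z_1=a$. A solution in $G_B$, with $B\in\KK$, gives a deformation $f$ of $X$ such that $f(x)=kz_1-ju$. If $B$ has rank greater than $n$, then $\st f(x)=0$ by hypothesis. Otherwise the non-zero elements of $R_B$ have absolute value at least $1/n$, and the inequality gives $\st f(x)=0$. In both cases $\st(z_1)=j/k$. So $a$ is isolated.

\emph{Necessity.} Let $A\in\KK$, and let $t$ isolate $a\in G_A$, with solution $v$.

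\emph{Step 1: $\st(a)$ is rational.} Suppose not. Let $\sigma$ be the cell of $t$ containing $\st(v)$, and let $W$ be its span. If $w_1=0$ for all $w\in W$ with $w_N=0$, then the first coordinate is a rational multiple of the last on $W$. This is impossible, since $\st(v_N)=1$ and $\st(v_1)$ is irrational. As $W$ is rational, it therefore contains an integer vector $w$ with $w_N=0\neq w_1$.

The group $R_A$ is dense, so there is $y\in G_A$ with $\st(y)\neq0$ and $\st(v+yw)\in\sigma$. By Lemma \ref{lem:slide}, $v+yw$ is a solution of $t=0$. Its last coordinate is $u$, and the standard part of its first coordinate is not $\st(a)$. This is a contradiction. Hence all members of $\KK$ are rational.

\emph{Step 2: construction of the germ.} Now assume $a\in H_A$. The numbers $\st(v_j)$ generate a subgroup $\frac1d\Z$ of $R_A$. Choose $e\in G_A$ with $\st(e)=\frac1d$, and put
\[
m=d\st(v)\in\Z^N,\qquad h=v-em\in H_A^N.
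\]
Then $m_1=0$, $m_N=d$, $h_1=a$ and $h_N=u-de$. Let $t'$ and $\varepsilon$ be given by Lemma \ref{lem:tangent}. We have $t(m)=d\st(t(v))=0$, and hence $t'(h)=0$. Put
\[
F=\langle z_1,\dots,z_N\mid t'(z)=0\rangle,\qquad X=\Gamma(\Z\lex F,(d,z_N)),\qquad x=z_1.
\]
By \eqref{eq:hom}, $z\mapsto h$ defines a homomorphism $i:X\to A$ with $i(x)=a$. A deformation of $X$ in $B$ is a tuple $h'\in G_B^N$ such that $t'(h')=0$ and $u-h_N'=de'$ for some $e'\in G_B$.

\emph{Step 3: small deformations.} Put $\gamma=\min(\frac12,\frac{\varepsilon}{2d})$. Let $h'$ be a deformation in some $B\in\KK$ with $\|\st(h')\|<\gamma$. Then $\st(e')>\frac1{2d}$, so Lemma \ref{lem:tangent} gives $t(e'm+h')=0$. The tuple $e'm+h'$ has last coordinate $u$ and first coordinate $h_1'$. Since $t$ isolates $a$, we get $\st(h_1')=0$.

\emph{Step 4: in large rank, deformations can be made small.} For each cell $\sigma$ of $t'$, fix a basis $w^1,\dots,w^r$ of its span consisting of integer vectors. The set $\{q\in\sigma\mid\|q\|<\gamma\}$ contains a ball of this span, of some radius $\eta_\sigma>0$. Choose $n$ such that $\frac dn\sum_k\|w^k\|<\eta_\sigma$ for all the finitely many cells.

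Let $B\in\KK$ have rank greater than $n$, let $h'$ be any deformation of $X$ in $B$, and let $\sigma$ be the cell containing $\st(h')$. Every real number is within $1/n$ of $R_B$. So there are $y_k\in G_B$ such that
\[
h''=h'+d\sum_ky_kw^k
\]
satisfies $\st(h'')\in\sigma$ and $\|\st(h'')\|<\gamma$. Lemma \ref{lem:slide} gives $t'(h'')=0$, and $h_N''\equiv h_N'$ modulo $dG_B$. Thus $h''$ is a deformation, and $\st(h_1'')=0$ by Step 3. The first coordinate has constant sign on $\sigma$, so $\st(h_1')=0$ as well. Hence $\KK$ has bounded deformations.
\end{proof}

\begin{corollary}\label{cor:morita}
If $\KK$ is a class of rational local algebras with bounded deformations, then $\Th(\KK)$, $\Th^{st}(\KK)$ and the quotient $\Th(\rho\KK)$ of $\Lc$ are Morita-equivalent.
\end{corollary}

\begin{proof}
The theory $\Th^{st}(\KK)$ proves that $P_r$ is equivalent to $\pi_r$. It is therefore obtained from $\Th(\KK)$ by adding definitions, and the two theories have the same models in every Grothendieck topos. The equivalence of Theorem \ref{thm:cosets} restricts to one between $\Th^{st}(\KK)$ and $\Th(\rho\KK)$.
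\end{proof}

\section{The quotients of presheaf type}\label{sct:main}

For sets of rational local algebras, stability is understood relative to $\Rat$. By Proposition \ref{pro:germs}, the objects $X$ and $X'$ in Definition \ref{def:stable} are then germs. All the conditions imposed on $\DD$ in the following theorem are thus algebraic.

\begin{theorem}\label{thm:main}
For a quotient $\T$ of $\Loc$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\T$ is of presheaf type;
\item $\T=\Th(\DD)$ for a stable set $\DD$ of rational local MV-algebras which has bounded deformations.
\end{enumerate}
When they hold, the class of all set-based models of $\T$ consists of rational algebras and has bounded deformations. Moreover, $\T$ is Morita-equivalent to the expansion $\Th(\rho\DD)$ of the theory of $\ell$-groups, by an equivalence which acts as $\rho$ on set-based models.
\end{theorem}

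\begin{proof}
Assume (ii). By Proposition \ref{pro:stable}, the quotient $\Th^{st}(\DD)$ of $\Rat$ is of presheaf type. Corollary \ref{cor:morita} gives (i) and the Morita-equivalence.

Assume (i). Let $\KK$ be the class of set-based models of $\T$, and let $\DD$ be a skeleton of the finitely presentable ones, so that $\T=\Th(\DD)$. Homomorphisms preserve the standard part. By Theorem \ref{thm:known}(iii), it is therefore definable on $\DD$. Both the sets $\st^{-1}(r)$ and the interpretations of geometric formulae commute with filtered colimits, so the same formulae define it on $\KK$. By Theorem \ref{thm:definable}, $\DD$ and $\KK$ consist of rational algebras and have bounded deformations. Finally, $\Th^{st}(\DD)$ is obtained from $\T$ by adding definitions. It is thus a quotient of $\Rat$ of presheaf type, with the same finitely presentable models as $\T$. By Proposition \ref{pro:stable}, $\DD$ is stable.
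\end{proof}

\begin{corollary}\label{cor:germs}
Let $\DD$ be a set of germs. Then $\Th(\DD)$ is of presheaf type if and only if $\DD$ has bounded deformations. In that case it is classified by $[\DD,\Set]$.
\end{corollary}

\begin{proof}
Sets of germs are stable, and definability of the standard part passes to subclasses. Apply Theorems \ref{thm:definable} and \ref{thm:main}, Proposition \ref{pro:stable} and Corollary \ref{cor:morita}.
\end{proof}

\begin{remark}
Sets of germs do not suffice in Theorem \ref{thm:main}. The set $\{\Q\cap[0,1]\}$ is stable and has bounded deformations. Its theory is classified by $\Set$, and its only set-based model is not a germ.
\end{remark}

\section{Where the ranks must be bounded}\label{sct:appl}

\begin{proposition}\label{pro:bounded}
Let $\T$ be a quotient of $\Loc$ of presheaf type, and let $\KK$ be its class of set-based models. Then $\KK$ has bounded rank, so that $\T$ is a quotient of $\Loc_V$ for some proper variety $V$, in each of the following cases:
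\begin{enumerate}[(i)]
\item $\KK$ contains Chang's algebra;
\item $\KK$ is closed under ultraproducts, for instance because $\T$ is coherent.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply the definition of bounded deformations to $A=S_1^\omega$ and $a=1\in H_A=\Z$. The germ $X$ maps to $A$, so it has rank $1$. Hence every $\ell$-homomorphism $H_X\to G_B$ is a deformation. Compose $i:H_X\to\Z$ with the map $\Z\to G_B$ sending $1$ to $u$. This deformation sends $x$ to $u\notin H_B$. So no $B\in\KK$ has rank greater than $n$.

(ii) Suppose that the ranks are unbounded, and fix an irrational $\xi\in[0,1]$. There are $A_l\in\KK$ and $a_l\in A_l$ with $\st(a_l)\to\xi$. By the proof of Lemma \ref{lem:isolate}, the inequalities $kx\geq ju$ and $kx\leq ju$ are equivalent to MV-equations. By \eqref{eq:lex} and \L o\'s's theorem, the element $(a_l)$ of a non-principal ultraproduct has standard part $\xi$. This contradicts rationality.
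\end{proof}

A non-zero element of the radical generates a copy of Chang's algebra. So (i) applies whenever $\KK$ is closed under subalgebras and has a non-simple member.

\subsection{Horn classes and quasivarieties}

A \emph{Horn class} is the class of set-based models of a quotient of $\Locst$ by basic sequents.

\begin{theorem}\label{thm:horn}
Let $\KK$ be a Horn class. Then $\Th(\KK)$ is of presheaf type if and only if $\KK$ has bounded rank or all its members embed in $\Q\cap[0,1]$.
\end{theorem}

\begin{proof}
In either case $\KK$ consists of rational algebras and has bounded deformations. By Proposition \ref{pro:basic}, the basic theory defining $\KK$ is of presheaf type, so it equals $\Th^{st}(\KK)$. By Corollary \ref{cor:morita}, $\Th(\KK)$ is of presheaf type.

Conversely, let $\Th(\KK)$ be of presheaf type. Horn classes are closed under subalgebras. If $\KK$ has a non-simple member, it has bounded rank by Proposition \ref{pro:bounded}(i). Otherwise its members are simple, and they are rational by Theorem \ref{thm:main}.
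\end{proof}

The following are Horn classes: all local algebras, those in a given variety, the rational ones, the simple ones, and the simple rational ones. The third has the same theory as the algebras of finite rank, and the fifth the same theory as the finite chains. So the theorem includes the positive and negative results of \cite{CR} on these classes.

\begin{corollary}\label{cor:quasi}
Let $Q$ be a quasivariety of MV-algebras, and let $\Loc_Q$ be $\Loc$ together with the quasi-equations of $Q$. Then $\Loc_Q$ is of presheaf type if and only if the local members of $Q$ lie in a proper variety. In that case it is Morita-equivalent to a quotient of $\Lc$.
\end{corollary}

\begin{proof}
The local members of $Q$ form a Horn class $\KK$, and $\Loc_Q=\Th(\KK)$ by Theorem \ref{thm:known}(v). In view of Theorems \ref{thm:main} and \ref{thm:horn}, it remains to bound the ranks when $\Loc_Q$ is of presheaf type and all members of $\KK$ embed in $\Q\cap[0,1]$. In that case $\KK$ is the class of non-trivial chains in $Q$. It is closed under ultraproducts, so Proposition \ref{pro:bounded}(ii) applies.
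\end{proof}

\subsection{Classes closed under subalgebras and homomorphic images}

Quasivarieties generalize varieties by giving up closure under homomorphic images. If we give up products instead, stability can again be eliminated.

\begin{theorem}\label{thm:hs}
Let $\T$ be a quotient of $\Loc$ whose class $\KK$ of set-based models is closed under subalgebras and non-trivial homomorphic images. Then $\T$ is of presheaf type if and only if $\T=\Th(\DD)$ for a set $\DD$ of germs which has bounded rank or consists of finite chains.
\end{theorem}

\begin{proof}
The condition is sufficient by Corollary \ref{cor:germs}. Let $\T$ be of presheaf type. As in Theorem \ref{thm:horn}, either $\KK$ has bounded rank or its members are simple. Simple germs are finite chains. So it suffices to prove that each finitely presentable model $A$ of $\T$ is a germ.

The algebra $A$ is the directed union of its finitely generated subalgebras, which lie in $\KK$. Hence it is finitely generated. Being rational, it has a finite rank $d$, and $H_A$ is finitely generated. So there is a surjection $i:X\to A$ from a germ of rank $d$. Take $j:X\to X'$ as in (S2); the germ $X'$ also has rank $d$. Each of the finitely many generators of $H_{X'}$ has the same image in $A$ as some element of $j(H_X)$. After imposing these equalities on $X'$, we may assume that $j$ is surjective. Then every homomorphism from $X'$ to a finitely presentable model of $\T$ factors through $X'\to A$. Passing to filtered colimits, we get the same for all members of $\KK$.

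Write $H_{X'}=\langle z_1,\dots,z_N\mid t(z)=0\rangle$ with $z_N\in C_d(X')$, and let $h\in H_A^N$ be the image of $z$. The tuple $h$ generates $H_A$. By \eqref{eq:hom} we have shown:
\begin{itemize}
\item[$(*)$] if $B\in\KK$, $h'\in H_B^N$, $t(h')=0$ and $h_N'\in C_d(B)$, then every term which vanishes at $h$ vanishes at $h'$.
\end{itemize}
For a prime ideal $P$ of $G_A$, let $\sigma_P$ be the cell of $t$ having the same signs as the image $h_P$ of $h$ in $G_A/P$. It exists by transfer from $\R$. Let $Z$ be the union of the closures of these cells. We claim that a term $r$ vanishes at $h$ if and only if it vanishes on $Z$. This will identify $H_A$ with the $\ell$-group of term functions on $Z$, which is finitely presented.

If $r$ vanishes on $Z$, then $r(h_P)=0$ for all $P$ by transfer from $\R$, so $r(h)=0$. Conversely, suppose $r(h)=0$. Fix $P$ with $h_P\neq0$, and an integer vector $w\in\sigma_P$. Let $y>0$ be the sum of the absolute values of the coordinates of $h_P$. For $k\geq1$, the tuple $h'=h_P+kd\,yw$ has the same signs as $h_P$, so $t(h')=0$. The algebra $\Gamma(G_A/P,u)$ lies in $\KK$, and $(*)$ gives $r(h')=0$. There is an integer $L$ such that $|r(z)-r(z')|\leq L\sum_l|z_l-z_l'|$ in every $\ell$-group. Comparing $h'$ with $kd\,yw$, we get
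\[
kd\,|r(w)|\,y\leq Ly\qquad\text{for all }k\geq1.
\]
So $r(w)=0$. The rays through integer vectors are dense in $\sigma_P$, whence $r$ vanishes on its closure. This proves the claim.
\end{proof}

\subsection{Theories of unbounded rank}

The dichotomy of Theorem \ref{thm:horn} does not extend to arbitrary quotients. Let $\Z^2$ have the product order, and put
\[
A_n=\Gamma\bigl(\Z\lex\Z^2,\,(6n,(2,3))\bigr)\qquad(n\geq1).
\]
These are non-simple germs, since $\Z^2$ is the free $\ell$-group on one generator.

\begin{theorem}\label{thm:exotic}
For every set $M$ of positive integers, $\Th(\{A_n\}_{n\in M})$ is of presheaf type. Consequently, there are continuum many quotients of $\Loc$ of presheaf type whose non-simple models lie in no common proper variety. One of them has a non-simple model $A$ with $R_A=\Q$.
\end{theorem}

\begin{proof}
Let $f$ be a deformation of $A_n$ in $A_m$, and put $G=G_{A_m}$, $x=f(1,0)$ and $y=f(0,1)$. Then
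\[
x\wedge y=0,\qquad u-2x-3y\in6G.
\]
Suppose $\st(x)>0$. Then $\st(y)=0$, so $y<x$ by \eqref{eq:lex}, and $y=0$. Hence $u\in2G$, which is false because the last coordinate of $u$ is $3$. In the same way, $\st(y)>0$ would give $u\in3G$, which is false because the middle coordinate of $u$ is $2$. So every deformation takes its values in $H_{A_m}$. Taking $X=A_n$ in the definition, we see that $\{A_n\}_{n\in M}$ has bounded deformations, and Corollary \ref{cor:germs} applies.

The classifying topos is $[\{A_n\}_{n\in M},\Set]$, so the finitely presentable models are the retracts of these algebras. Their ranks are the numbers $6n$ with $n\in M$. Distinct infinite sets $M$ thus give distinct theories of unbounded rank. Finally, let $M$ consist of all positive integers. By \eqref{eq:hom}, the identity of $\Z^2$ induces a homomorphism $A_n\to A_m$ whenever $n$ divides $m$. The colimit $A$ of this directed system is a model, with $H_A=\Z^2$ and $R_A=\Q$.
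\end{proof}

\section{Conclusions}

The whole class of local MV-algebras is described by an algebraic theory of graded $\ell$-groups. What prevents $\Loc$ from being of presheaf type is that its signature cannot express the standard part. Theorem \ref{thm:definable} determines the classes on which it can, and these account for all the quotients of presheaf type. Each such quotient is a theory of $\ell$-groups with cosets, up to Morita-equivalence.

Theorem \ref{thm:main} is a criterion, and it does not list the stable sets. Already for perfect MV-algebras, such a list would be a list of all presheaf-type quotients of the theory of $\ell$-groups. We have eliminated stability for Horn classes, for sets of germs, and for classes closed under subalgebras and homomorphic images. We have not examined which of the proofs can be made constructive.

\end{document}
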